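# A short proof of the Heinrich–Kahn minimax rates for finite mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinrich and Kahn proved that, in a strongly identifiable family, the minimax rate for estimating an $m$-atom mixing distribution near an $m_0$-atom one is $n^{-1/(4(m-m_0)+2)}$. We give a short, self-contained proof. The hard part is an inequality between the Wasserstein distance of two mixing distributions and the Kolmogorov distance of their mixtures. We obtain it by applying Newton's interpolation formula twice, once to the kernel and once to a step function. The same inequality gives the local, global and pointwise rates.

## 1. The theorem

Let $\Theta\subset\mathbb R$ be compact. For $\theta\in\Theta$, let $f(\cdot,\theta)$ be a probability density on $\mathbb R$ with respect to a $\sigma$-finite measure $\lambda$, with distribution function $F(\cdot,\theta)$. Derivatives $f^{(p)}$ and $F^{(p)}$ are taken in $\theta$.

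A $C^q$ function on $\Theta$ means a $C^q$ function on an interval containing $\Theta$. By using a cutoff, this includes functions that are $C^q$ on a neighbourhood of $\Theta$. Such a convention is implicit in [HK15], where Taylor's formula is applied between points of $\Theta$.

Let $\mathcal G_m$ and $\mathcal G_{\le m}$ be the sets of probability measures on $\Theta$ with exactly $m$ and at most $m$ atoms. Let $W_r$ be the Wasserstein distance of order $r\ge1$, and write $W=W_1$, so that $W\le W_r$. The space $(\mathcal G_{\le m},W)$ is compact. Put
$$F(x,G)=\int F(x,\theta)\,dG(\theta),\qquad \Delta(G,G')=\sup_x|F(x,G)-F(x,G')|,$$
and define $f(x,G)$ likewise.

We observe $n$ independent samples from $f(\cdot,G)$, with empirical distribution function $F_n$. The *minimum distance estimator* $\widehat G_{n,m}$ is any measurable choice of minimiser of $\|F(\cdot,G')-F_n\|_\infty$ over $G'\in\mathcal G_{\le m}$.

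We use two hypotheses.

**$(S_q)$** For every $x$, the function $F_x=F(x,\cdot)$ is $C^q$. For any distinct $\theta_1,\dots,\theta_l\in\Theta$, the functions $F^{(p)}(\cdot,\theta_j)$, with $0\le p\le q$ and $1\le j\le l$, are linearly independent.

**$(L_q)$ at $\theta_0$** There is an interval $J=[\theta_0,\theta_0+\eta]\subset\Theta$, with $\eta>0$, on which $f(x,\cdot)$ is $C^q$ for almost every $x$, and
$$K:=\sup_{\theta,\theta'\in J}\int_{\{f(\cdot,\theta)>0\}}\frac{f^{(q)}(x,\theta')^2}{f(x,\theta)}\,d\lambda(x)<\infty .$$

**Theorem.** *Let $1\le m_0\le m$, $G_0\in\mathcal G_{m_0}$ and $q=2(m-m_0)+1$.*

**(a) Local upper bound.** *Under $(S_q)$, there are $\varepsilon,C>0$ such that, for all $n$ and all $G\in\mathcal G_{\le m}$ with $W(G,G_0)\le\varepsilon$,*
$$\mathbb E_G\,W_q(\widehat G_{n,m},G)\le C\,n^{-1/(2q)}.$$

**(b) Global upper bound.** *Under $(S_{2m-1})$, there is $C$ such that, for all $n$ and all $G\in\mathcal G_{\le m}$,*
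$$\mathbb E_G\,W_{2m-1}(\widehat G_{n,m},G)\le C\,n^{-1/(4m-2)}.$$

**(c) Lower bound.** *If $(L_q)$ holds at an atom of $G_0$, there are $c,C>0$ such that, for all large $n$ and every estimator $\widetilde G_n$,*
$$\sup\Big\{\mathbb E_G\,W(\widetilde G_n,G):\ G\in\mathcal G_m,\ W(G,G_0)\le Cn^{-1/(2q)}\Big\}\ge c\,n^{-1/(2q)}.$$

**(d) Pointwise rate.** *Assume $(S_1)$ and fix $\kappa\in(0,\frac12)$. Let $\hat m$ be the least $k\ge1$ with $\|F(\cdot,\widehat G_{n,k})-F_n\|_\infty\le n^{-1/2+\kappa}$, or $1$ if there is none. Then*
$$\mathbb E_{G_0}W(\widehat G_{n,\hat m},G_0)=O(n^{-1/2}).$$

This contains the three main results of [HK15].

- Their Assumption B($k$) is $(S_k)$ together with a modulus of continuity for $F^{(k)}$ that is uniform in $x$. So (a) and (b) give their Theorem 3.3, which assumes B($2m$), and (d) gives their Theorem 3.5, which assumes B(1). The stronger loss $W_q$ is that of the journal version [HK18].
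- Their Assumption A provides an atom $\theta_0$ interior to $\Theta$ and derivatives of $f$ up to order $q+1$. It also makes the integral in $(L_q)$, which is their $E_{q,2}(\theta,\theta',\theta)$, continuous and finite near $\theta=\theta'=\theta_0$. So it implies $(L_q)$, and (c) gives their Theorem 3.2, where the supremum is over a larger ball.

## 2. Earlier proofs, and what is new

Chen [C95] introduced strong identifiability and the reduction of the upper bound to an inequality $W^q\le C\Delta$. The difficulty in proving this inequality is that atoms can collide at many different speeds.

**General kernels.** Heinrich and Kahn [HK15, HK18] found the correct exponent. They extract subsequences, arrange the atoms in a tree according to their collision speeds, and carry Taylor expansions up the tree by an induction with five hypotheses. Their lower bound uses Hankel matrices and local asymptotic normality. Manole and Ho [MH22] refine the inequality using the same tree.

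Wei, Mukherjee and Nguyen [WMN23] extend the theorem to several dimensions and to general test functions, under weaker hypotheses; see also the survey [NW26]. They compare the distance between mixtures with a difference of moments, which in turn controls the Wasserstein distance. They also remove local asymptotic normality from the lower bound. Le et al. [L+26] prove refinements by analysing sequences of measures and their limiting clusters.

To my knowledge, the existing proofs for general kernels all expand the kernel along sequences of colliding atoms. They must then show that the remainders are negligible against main terms that may cancel.

**Gaussian kernels.** Wu and Yang [WY20] obtain the rates for a moment estimator. They compare Wasserstein distance with moments by interpolating a step function in Newton form. **Step 2 in Section 4 is their idea.** Newton interpolation is also combined with identities special to the Gaussian kernel in [DWYZ23] and [N+26].

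**What is new.** The contribution is the proof of the inequality for general kernels. We take divided differences *of the kernel itself* and observe that strong identifiability keeps them uniformly linearly independent through all collisions (Lemma 2). Divided differences have been used as a basis that survives collisions in the study of Prony systems [BY14].

Newton's formula is exact on the atoms, so there is no remainder to estimate. The proof needs no collision scales, tree, moment comparison theorem or passage from local to global. Apart from the textbook facts (N) and (M) below, the only result quoted is the Dvoretzky–Kiefer–Wolfowitz inequality.

I do not claim the weaker hypotheses as new, since [WMN23] has comparable ones. The lower bound is a two-point argument, as in [WY20, WMN23], with an explicit pair of measures. Like [HK15], this paper treats a scalar parameter.

## 3. Divided differences

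For $t_0\le\dots\le t_k$, define recursively
$$
g[t_0,\dots,t_k]=
\begin{cases}
\dfrac{g[t_1,\dots,t_k]-g[t_0,\dots,t_{k-1}]}{t_k-t_0}&\text{if }t_0<t_k,\\[2ex]
g^{(k)}(t_0)/k!&\text{if }t_0=t_k.
\end{cases}\tag{1}
$$
For distinct nodes this involves only the values of $g$ at the nodes. We use two classical facts; see, for example, [dB05].

**(N) Newton's formula.** If $t_0<\dots<t_N$ and $g$ is any function on these points, then
$$g(\theta)=\sum_{k=0}^N g[t_0,\dots,t_k]\prod_{i<k}(\theta-t_i)\qquad\text{for }\theta\in\{t_0,\dots,t_N\}.$$

**(M) Mean value formula.** If $g$ is $C^k$ and $t_0\le\dots\le t_k$, then $g[t_0,\dots,t_k]=g^{(k)}(\xi)/k!$ for some $\xi\in[t_0,t_k]$. This is Rolle's theorem applied to $g$ minus its interpolating polynomial.

**Lemma 1.** *If $g$ is $C^q$, then $g[t_0,\dots,t_k]$ is continuous on the set of ordered tuples in which no value occurs more than $q+1$ times.*

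*Proof.* Use induction on $k$. At a tuple with $t_0=t_k$ we have $k\le q$, and continuity follows from (M). Near a tuple with $t_0<t_k$, use the first line of (1) and the induction hypothesis. ∎

## 4. The inequality

Fix integers $N\ge0$ and $q\ge1$, and a number $\rho>0$. Consider the compact set
$$T=\big\{t\in\Theta^{N+1}:\ t_0\le\dots\le t_N,\quad t_{i+q+1}-t_i\ge\rho\ \text{ for }0\le i<N-q\big\}.$$
The last condition says that an interval of length less than $\rho$ contains at most $q+1$ of the nodes. It is void if $N\le q$. In this section we assume $(S_q)$, and constants depend only on $F,\Theta,N,q,\rho$.

**Lemma 2.** *There is $c>0$ such that, for all $t\in T$ and $a\in\mathbb R^{N+1}$,*
$$\sup_x\Big|\sum_{k=0}^N a_k\,F_x[t_0,\dots,t_k]\Big|\ \ge\ c\sum_{k=0}^N|a_k| .$$

*Proof.* By Lemma 1, the left side is a supremum of continuous functions of $(t,a)$. It is therefore lower semicontinuous, with values in $[0,\infty]$, and attains its minimum on the compact set $T\times\{a:\sum|a_k|=1\}$. By homogeneity, it suffices to show that this minimum is not zero.

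Suppose the left side vanishes at a point $(t,a)$ of this set, and put $Lg=\sum_k a_k\,g[t_0,\dots,t_k]$. No node occurs more than $q+1$ times, so unfolding (1) gives
$$Lg=\sum_{\theta\in\{t_0,\dots,t_N\}}\ \sum_{p=0}^q\alpha_{p,\theta}\,g^{(p)}(\theta),$$
with coefficients independent of $g$. Since $LF_x=0$ for every $x$, hypothesis $(S_q)$ forces all $\alpha_{p,\theta}$ to vanish. Thus $L=0$.

Now let $k$ be the least index with $a_k\ne0$, and take $g(\theta)=\theta^k$. By (M), its divided differences of order $k$ equal $1$ and those of higher order vanish. So $Lg=a_k\neq0$, a contradiction. ∎

**Proposition 3.** *There is $C$ such that*
$$W_q(G,G')^q\le C\,\Delta(G,G')\tag{2}$$
*whenever the probability measures $G,G'$ are supported in a set $\{t_0<\dots<t_N\}$ with $t\in T$.*

*Proof.* Put $\mu=G-G'$ and $a_k=\int\prod_{i<k}(\theta-t_i)\,d\mu(\theta)$. Integrating (N) gives, for every function $g$,
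$$\int g\,d\mu=\sum_{k=0}^N a_k\,g[t_0,\dots,t_k].\tag{3}$$

*Step 1: apply (3) to the kernel.* For $g=F_x$, the left side is $F(x,G)-F(x,G')$. So Lemma 2 gives
$$\sum_k|a_k|\le\Delta(G,G')/c.\tag{4}$$

*Step 2: apply (3) to a step function.* Fix $0\le j<N$. Let $h_j=t_{j+1}-t_j$, $g=\mathbf 1_{(-\infty,t_j]}$ and $H_j=\int g\,d\mu$. Put $M_k=\max_i|g[t_i,\dots,t_{i+k}]|$, so that $M_0=1$.

Let $k\ge1$. If the block $t_i,\dots,t_{i+k}$ does not contain both $t_j$ and $t_{j+1}$, then $g$ is constant on it and its divided difference is zero. Otherwise the denominator $t_{i+k}-t_i$ in (1) is at least $h_j$. When $k>q$, the denominator is also at least $\rho$, because $t\in T$. Hence
$$M_k\le\frac2{h_j}M_{k-1}\quad(k\le q),\qquad M_k\le\frac2\rho M_{k-1}\quad(k>q).$$
Since $h_j\le\operatorname{diam}\Theta$, it follows that $M_k\le C_1h_j^{-q}$ for all $k\le N$. By (3) and (4),
$$|H_j|\,h_j^q\le (C_1/c)\,\Delta(G,G').\tag{5}$$

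*Step 3: sum over the gaps.* Let $U,U'$ be the quantile functions of $G,G'$ evaluated at the same uniform random variable. The event $A_j$ that exactly one of $U,U'$ is at most $t_j$ has probability $|H_j|$, and $|U-U'|=\sum_{j<N}h_j\mathbf 1_{A_j}$. By convexity,
$$W_q(G,G')^q\le\mathbb E|U-U'|^q\le N^{q-1}\sum_{j<N}|H_j|\,h_j^q .$$
Together with (5), this proves (2). ∎

## 5. The upper bounds

The Dvoretzky–Kiefer–Wolfowitz inequality [M90] states that
$$\mathbb P_G\big(\|F_n-F(\cdot,G)\|_\infty>z\big)\le2e^{-2nz^2}\qquad(z>0).\tag{6}$$
Integrating gives $\mathbb E_G\|F_n-F(\cdot,G)\|_\infty\le\sqrt{\pi/(2n)}$. For $G\in\mathcal G_{\le m}$, the definition of the estimator gives $\Delta(\widehat G_{n,m},G)\le2\|F_n-F(\cdot,G)\|_\infty$. So if (2) holds for this $G$ and all $G'\in\mathcal G_{\le m}$, Jensen's inequality yields
$$\mathbb E_G\,W_q(\widehat G_{n,m},G)\le\big(C\sqrt{2\pi/n}\big)^{1/q}.\tag{7}$$

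To verify (2), we list the union of the supports of $G$ and $G'$ as $t_0<\dots<t_N$. Then $N\le2m-1$, and we use the largest of the finitely many corresponding constants from Proposition 3.

**Proof of (b).** Use the exponent $2m-1$ in place of $q$, and take $\rho=1$. The spacing condition in $T$ is void. So (2) holds for all $G,G'\in\mathcal G_{\le m}$, and (7) applies. ∎

**Proof of (a).** Choose $\rho>0$ so that the atoms of $G_0$ are at least $3\rho$ apart. Let $w$ be their smallest weight, and put $\varepsilon=w\rho/2$. Let $G,G'\in\mathcal G_{\le m}$ with $W(G,G_0)\le\varepsilon$.

Suppose first that $W(G',G_0)<2\varepsilon$. Then each of $G,G'$ has an atom in the open $\rho$-neighbourhood of every atom of $G_0$, since otherwise its distance to $G_0$ would be at least $w\rho$. An interval of length less than $\rho$ meets at most one of these $m_0$ disjoint neighbourhoods. It therefore contains at most $m-m_0+1$ atoms of each measure, and so at most $q+1$ nodes. Thus $t\in T$, and (2) holds.

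The remaining pairs, with $W(G,G_0)\le\varepsilon$ and $W(G',G_0)\ge2\varepsilon$, form a compact set. On it $\Delta$ is lower semicontinuous, and it is positive by $(S_q)$ because $G\ne G'$. So $\Delta$ is bounded below there by a positive constant. Since $W_q\le\operatorname{diam}\Theta$, inequality (2) holds for these pairs too, after increasing $C$. Now apply (7). ∎

**Proof of (d).** By the same compactness argument, there is $\beta>0$ with $\Delta(G,G_0)\ge\beta$ for every $G$ having fewer than $m_0$ atoms. Let $z_n=n^{-1/2+\kappa}$, and take $n$ large enough that $2z_n<\beta$.

On the event $\|F_n-F(\cdot,G_0)\|_\infty\le z_n$, the order $m_0$ meets the criterion defining $\hat m$, and no smaller order does. So $\hat m=m_0$ on this event. By (6),
$$\mathbb E_{G_0}W(\widehat G_{n,\hat m},G_0)\le\mathbb E_{G_0}W(\widehat G_{n,m_0},G_0)+2\operatorname{diam}(\Theta)\,e^{-2n^{2\kappa}}.$$
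The first term is $O(n^{-1/2})$ by (a) with $m=m_0$ and $q=1$. ∎

## 6. The lower bound

We use the positive and negative parts of a $q$-th finite difference, a familiar worst case in super-resolution (compare [D92]).

**Proof of (c).** Let $\theta_0$ be the atom at which $(L_q)$ holds, and let $w_0$ be its weight. Put $b=2^{1-q}w_0\le1$. For small $h>0$, put $\theta_j=\theta_0+jh$ for $0\le j\le q$, and define
$$G^+=G_0-w_0\delta_{\theta_0}+b\sum_{j\text{ odd}}\binom qj\delta_{\theta_j},\qquad
G^-=G_0-w_0\delta_{\theta_0}+b\sum_{j\text{ even}}\binom qj\delta_{\theta_j}.$$
Each sum has $(q+1)/2=m-m_0+1$ terms, and its binomial coefficients add up to $2^{q-1}$. So for small $h$ we have $G^\pm\in\mathcal G_m$ and $W(G^\pm,G_0)\le qh$. Integrating the $1$-Lipschitz function $\operatorname{dist}(\theta,\theta_0+2h\mathbb Z)$ against $G^+-G^-$ gives
$$W(G^+,G^-)\ge w_0h.\tag{8}$$

Write $f^\pm=f(\cdot,G^\pm)$ and $f_j=f(\cdot,\theta_j)$. Since $q$ is odd, $f^+-f^-=bD$, where
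$$D(x)=\sum_{j=0}^q(-1)^{q-j}\binom qj f_j(x)=h^q\int_{[0,1]^q}f^{(q)}\big(x,\theta_0+h(u_1+\dots+u_q)\big)\,du .$$
The second equality is the fundamental theorem of calculus, applied $q$ times.

Where all the $f_j$ vanish, $f^+=f^-$. Where some $f_j$ is positive, $f^++f^-\ge bf_j$, so
$$\big(\sqrt{f^+}-\sqrt{f^-}\big)^2\le\frac{b^2D^2}{f^++f^-}\le\frac{D^2}{f_j}.$$
By Jensen's inequality, Tonelli's theorem and $(L_q)$,
$$\int\big(\sqrt{f^+}-\sqrt{f^-}\big)^2d\lambda\le\sum_{j=0}^q\int_{\{f_j>0\}}\frac{D^2}{f_j}\,d\lambda\le(q+1)Kh^{2q}.$$

Take $h=\gamma n^{-1/(2q)}$, where $\gamma>0$ satisfies $(q+1)K\gamma^{2q}\le\frac12$. Then $\int\sqrt{f^+f^-}\,d\lambda\ge1-\frac1{4n}$. The densities $p^\pm$ of the $n$-samples therefore satisfy
$$\int\sqrt{p^+p^-}\ge\Big(1-\frac1{4n}\Big)^n\ge\frac34 .$$
By Cauchy–Schwarz and $\int\max(p^+,p^-)\le2$,
$$\int\min(p^+,p^-)\ge\frac12\Big(\int\sqrt{p^+p^-}\Big)^2\ge\frac14 .$$
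For any estimator, the triangle inequality and (8) now give
$$\mathbb E_{G^+}W(\widetilde G_n,G^+)+\mathbb E_{G^-}W(\widetilde G_n,G^-)\ \ge\ W(G^+,G^-)\int\min(p^+,p^-)\ \ge\ \frac{w_0h}4 .$$
This proves (c), with $c=w_0\gamma/8$ and $C=q\gamma$. ∎

## References

- **[BY14]** D. Batenkov and Y. Yomdin. Geometry and singularities of the Prony mapping. *J. Singul.* 10 (2014). arXiv:1301.1336.
- **[C95]** J. Chen. Optimal rate of convergence for finite mixture models. *Ann. Statist.* 23 (1995), 221–233.
- **[dB05]** C. de Boor. Divided differences. *Surv. Approx. Theory* 1 (2005), 46–69.
- **[D92]** D. L. Donoho. Superresolution via sparsity constraints. *SIAM J. Math. Anal.* 23 (1992), 1309–1331.
- **[DWYZ23]** N. Doss, Y. Wu, P. Yang and H. H. Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. *Ann. Statist.* 51 (2023). arXiv:2002.05818.
- **[HK15]** P. Heinrich and J. Kahn. Optimal rates for finite mixture estimation. arXiv:1507.04313 (2015).
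- **[HK18]** P. Heinrich and J. Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* 46 (2018), 2844–2870.
- **[L+26]** D. Le, H. Nguyen, T. Pham, A. Rinaldo and N. Ho. Characterizing heterogeneous rates in finite mixture estimation via partial optimal transport. arXiv:2609.16622 (2026).
- **[MH22]** T. Manole and N. Ho. Refined convergence rates for maximum likelihood estimation under finite mixture models. *ICML* (2022). arXiv:2202.08786.
- **[M90]** P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18 (1990), 1269–1283.
- **[N+26]** H. Nguyen, D. Le, A. Rinaldo and N. Ho. When does sparse routing help? The geometry of expert separation in mixture of experts. arXiv:2611.01602 (2026).
- **[NW26]** X. Nguyen and Y. Wei. Optimal transport based theory for latent structured models. arXiv:2601.11465 (2026).
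- **[WMN23]** Y. Wei, S. Mukherjee and X. Nguyen. Minimum $\Phi$-distance estimators for finite mixing measures. arXiv:2304.10052 (2023).
- **[WY20]** Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48 (2020). arXiv:1807.07237.
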